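\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{url}

\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\ngeq}{\ngeqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}


\begin{document}

\begin{abstract}
Nation and Paolini asked whether finitely generated free lattices are first-order rigid. We prove that \emph{every} finitely presented lattice is first-order rigid: any finitely generated lattice with the same first-order theory is isomorphic to it. This covers lattices that are not bi-interpretable with arithmetic, and it fails for finitely generated lattices in general. We also show that the theory of a finitely presented lattice containing $\mbf F_3$ is many-one equivalent to true arithmetic.
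\end{abstract}

\title[Finitely presented lattices are first-order rigid]{Finitely presented lattices are first-order rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A finitely generated structure is \emph{first-order rigid} if it is the only finitely generated model of its theory, up to isomorphism. Whether this happens depends very much on the kind of structure. All finitely generated commutative rings are rigid \cite{AKNS}, and so are the groups $\mathrm{SL}_n(\mathbb Z)$ for $n \geq 3$ \cite{ALM}. On the other hand, the non-abelian free groups all have the same theory \cite{KM, Sela}, so a finitely presented group can be far from rigid.

\medskip
For lattices the question was raised by Nation and Paolini \cite{NaPaI, NaPaII, NaPaIII}. They showed in \cite{NaPaII} that the free lattice $\mbf F_n$ is determined by its theory among finitely generated \emph{projective} lattices, and in \cite{NaPaIII} that this theory is undecidable for $n \geq 3$. They left the rigidity of $\mbf F_n$ as the remaining open problem of their program \cite[Problem~1.2]{NaPaIII}. We settle the question for all finitely presented lattices, and we extend their undecidability theorem at the same time.

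\begin{thm}\label{main_th}
Let $\mbf L$ be a finitely presented lattice.
\begin{enumerate}[(1)]
\item Every finitely generated lattice elementarily equivalent to $\mbf L$ is isomorphic to $\mbf L$.
\item If $\mbf L$ has a sublattice isomorphic to $\mbf F_3$, then $\mbf L$ interprets $(\mathbb N, +, \cdot)$ with parameters, and $\op{Th}(\mbf L)$ is many-one equivalent to $\op{Th}((\mathbb N, +, \cdot))$.
\end{enumerate}
\end{thm}

Item (1) applies, for instance, to the lattice freely generated by any finite poset, to any free product of finitely many finite lattices, and to any finitely generated projective lattice. It becomes false if $\mbf L$ is only assumed to be finitely generated (cf.~\ref{ex_nets}). We deduce it from the following theorem, which makes no assumption of finite presentation. The condition $(\mathrm W_P)$ is Whitman's condition $(\mathrm W)$, required only away from the set $P$ (cf.~\ref{def_WP}).

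\begin{thm}\label{ext_th}
Let $\mbf L$ be a lattice that is generated by a finite set $P$ and satisfies $(\mathrm W_P)$. Then no proper elementary extension of $\mbf L$ is finitely generated. In particular, this holds for every finitely generated lattice satisfying $(\mathrm W)$.
\end{thm}

The usual way to prove rigidity is through a bi-interpretation with arithmetic \cite{Khelif, Nies}. For a finitely presented lattice there may be none (cf.~\ref{ex_sum}). Most of the structure theory of free lattices is also unavailable, since a finitely presented lattice need not be semidistributive and may have no covers at all \cite{Freese}.

Our proof compares two descriptions of an element of an elementary extension generated by a finite set $G$. Its canonical form over $P$ is definable, but might be infinite. A term for it over $G$ is finite, but not definable. Passing from an element to one of its canonical joinands shortens the term, unless a member of $G$ lies between the two. The main point is that this exception occurs only finitely often along any descent. Otherwise we can build an element with infinitely many canonical joinands or meetands, and deleting finitely many of these gives an element that $G$ does not generate.

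The canonical forms that we use go back to Whitman \cite{W1} for free lattices and to Freese \cite{Freese} for finitely presented ones. The idea of using their definability to encode finite structures is taken from \cite{NaPaIII}.

\medskip
Our argument uses infinitely many sentences of $\op{Th}(\mbf L)$, and we do not prove a converse to Theorem~\ref{main_th}(2). Thus two questions remain.

\begin{prob}
Is every finitely presented lattice the only finitely generated model of a single sentence? Does every finitely presented lattice that does not contain $\mbf F_3$ have a decidable theory?
\end{prob}

\subsection{Notation}

We write $a+b$ and $ab$ for join and meet, and $\dn a$, $\up a$ for the principal ideal and filter of $a$. Lattices and tuples are in boldface. Terms are built with the two binary operations. If $G$ generates a lattice, then $|a|_G$ is the least length of a term over $G$ with value $a$. Every definition and lemma has an order dual, which we use freely.

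\section{Preliminaries}

\begin{definition}\label{def_WP}
Let $P$ be a finite subset of a lattice $\mbf L$. We say that the interval $[a,b]$ is \emph{clear} if $a \leq b$ and $[a,b] \cap P = \varnothing$. The lattice satisfies $(\mathrm W_P)$ if, whenever $[ab, c+d]$ is clear, we have
\[ a \leq c+d \quad\text{or}\quad b \leq c+d \quad\text{or}\quad ab \leq c \quad\text{or}\quad ab \leq d. \]
Whitman's condition $(\mathrm W)$ is $(\mathrm W_\varnothing)$. We write $a \mathrel{\theta_P} b$ if $P \cap \dn a = P \cap \dn b$ and $P \cap \up a = P \cap \up b$.
\end{definition}

Note that each $p \in P$ forms a one-element class of $\theta_P$. The next fact is part of Dean's solution to the word problem; see also \cite[Section~2]{NaPaII}.

\begin{fact}[\cite{Dean}]\label{dean}
A finitely presented lattice $\mbf L$ has a solvable word problem, and it has a finite generating set $P$ such that:
\begin{enumerate}[(1)]
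\item $\mbf L$ satisfies $(\mathrm W_P)$;
\item $\theta_P$ is a congruence of $\mbf L$.
\end{enumerate}
\end{fact}

Here $P$ is any finite partial lattice that freely generates $\mbf L$. Item (2) holds because $P \cap \dn(a+b)$ is the ideal of this partial lattice generated by $P \cap \dn a$ and $P \cap \dn b$, and dually.

\begin{fact}[\cite{W1, W2}, see {\cite[Chapter~I]{book}}]\label{whitman}
In a lattice satisfying $(\mathrm W)$, three elements generate a copy of $\mbf F_3$ provided that none of them is below the join, or above the meet, of the other two. Moreover, $\mbf F_3$ contains a copy of $\mbf F_\omega$, and hence an infinite antichain.
\end{fact}

\begin{cor}\label{six}
Suppose that a lattice satisfies $(\mathrm W)$ and has elements $a_1, \dots, a_6$, none of which is below the join of the other five. Then it contains $\mbf F_3$.
\end{cor}

\begin{proof}
Apply \ref{whitman} to $a_1+a_5+a_6$, $a_2+a_4+a_6$ and $a_3+a_4+a_5$. The first is not below the join of the other two because of $a_1$, and it is not above their meet because of $a_4$. The other cases are symmetric.
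\end{proof}

\begin{lm}\label{isolated}
Let $\mbf L$ and $P$ be as in \ref{dean}, and let $\mbf p$ enumerate $P$. Then the type of $\mbf p$ is isolated. Consequently, $\mbf L$ embeds elementarily in every model of $\op{Th}(\mbf L)$.
\end{lm}

\begin{proof}
Let $n = |P|$, and let $\varphi(x_1, \dots, x_n)$ say that $\theta_{\{x_1, \dots, x_n\}}$ is a congruence. Such a congruence has at most $4^n$ classes, and each $x_i$ is a one-element class. A finitely generated lattice has only finitely many congruences with at most $4^n$ classes. Thus $\varphi$ has finitely many solutions in $\mbf L$, and $\mbf p$ is one of them.

Among the formulas true of $\mbf p$, choose $\psi$ with the fewest solutions. Then $\psi$ isolates the type of $\mbf p$. Any model of $\op{Th}(\mbf L)$ contains a solution $\mbf q$ of $\psi$, and $t(\mbf p) \mapsto t(\mbf q)$, for $t$ a term, is an elementary embedding.
\end{proof}

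\section{Canonical joinands}

In this section and the next, $\mbf L$ is any lattice satisfying $(\mathrm W_P)$ for a finite set $P \subseteq L$. We assume that $P$ generates $\mbf L$ only in \ref{basic}.

\begin{definition}\label{def_prime}
We say that $u$ is \emph{prime under} $w$ if $[u,w]$ is clear and $u \leq a+b \leq w$ implies $u \leq a$ or $u \leq b$. We denote by $\op J(w)$ the set of maximal elements among those that are prime under $w$. Dually, we define when $w$ is \emph{prime over} $u$, and $\op M(u)$ is the set of minimal elements among those that are prime over $u$.
\end{definition}

Thus $\op J(w)$ is an antichain, uniformly definable from $w$ and $P$. If $u$ is prime under $w$ and $u \leq e \leq w$, then $u$ is prime under $e$. When $\mbf L$ is free on $P$, the set $\op J(w)$ consists of the canonical joinands of $w$ that are not generators.

\begin{lm}\label{meets}
Let $u = a_1 \cdots a_k$. If $[u,w]$ is clear and no $a_i$ is below $w$, then $u$ is prime under $w$.
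\end{lm}

\begin{proof}
We use induction on $k$, the case $k=1$ being vacuous. Let $u \leq b+c \leq w$, and put $u' = a_2 \cdots a_k$. By $(\mathrm W_P)$, either $u \leq b$, or $u \leq c$, or $u' \leq b+c$. In the last case $u'$ is prime under $w$ by induction, so $u'$, and hence $u$, is below $b$ or $c$.
\end{proof}

The next lemma is a form of Whitman's argument on shortest terms. It is important that $G$ is arbitrary.

\begin{lm}\label{subterm}
Let $u \in \op J(w)$, and let $t$ be a term over a set $G \subseteq L$ whose value lies in $[u,w]$. If $G \cap [u,w] = \varnothing$, then $u$ is the value of a subterm of $t$.
\end{lm}

\begin{proof}
Take a minimal subterm whose value $e$ lies in $[u,w]$. It is not a member of $G$. It is not a join either, since $u$ would be below one of its joinands. So it is a meet, and by minimality neither meetand has its value below $w$. By \ref{meets}, $e$ is prime under $w$, and so $e = u$.
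\end{proof}

\begin{definition}\label{def_sets}
\begin{enumerate}[(1)]
\item A \emph{component} of $w$ is a member of $\op J(w) \cup \op M(w)$ other than $w$. A \emph{descent} is a sequence in which each element after the first is a component of the preceding one.
\item $\op V(g)$ is the set of all $u$ such that $u \in \op J(w)$ and $u \leq g \leq w$ for some $w$.
\item We write $w' \ll w$ if $w' \leq w$ and every member of $\op J(w')$ is below a member of $\op J(w)$. This is a partial order. We denote by $\op T(g)$ the set of $\ll$-minimal elements of $\up g$.
\end{enumerate}
\end{definition}

\begin{lm}\label{basic}
Suppose that $P$ generates $\mbf L$, and let $g, w \in L$.
\begin{enumerate}[(1)]
\item The sets $\op J(w)$, $\op V(g)$ and $\op T(g)$ are finite.
\item Every element prime under $w$ is below a member of $\op J(w)$, and $w$ is the least upper bound of $(P \cap \dn w) \cup \op J(w)$.
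\item If $w \notin P$, then $w \notin \op J(w)$ or $w \notin \op M(w)$.
\item No descent visits an element twice.
\item If $g \leq w$, then $w' \ll w$ for some $w' \in \op T(g)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $g \leq w$, and fix a term $t$ over $P$ with value $g$. Let $U$ be the set of those values of subterms of $t$ that are prime under $w$. We claim that
\[ g \leq w^t := \sum \big( (P \cap \dn w) \cup U \big) \leq w. \tag{$*$} \]
It suffices to show, by induction, that if a subterm has value $e \leq w$, then $e$ is below a join of members of $(P \cap \dn w) \cup U$. This is immediate for generators and joins. Let $e = e_1e_2$. If $[e,w]$ is not clear, then $e$ is below a member of $P \cap \dn w$. If $e_i \leq w$ for some $i$, we use the induction hypothesis. Otherwise $e \in U$ by \ref{meets}. This proves $(*)$.

\smallskip\noindent
Taking $g = w$, we get $w = w^t$. Hence every element prime under $w$ is below a member of $U$, and $\op J(w)$ is the set of maximal members of $U$. This gives (2) and the finiteness of $\op J(w)$. The set $\op V(g)$ is finite by \ref{subterm} with $G = P$. The same lemma and its dual give $|u|_P < |w|_P$ for every component $u$ of $w$, whence (4). If $w \notin P$, then a shortest term for $w$ shows that $w$ is a proper join or a proper meet, whence (3).

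\smallskip\noindent
Finally, in $(*)$ each member of $\op J(w^t)$ is below a member of $U$, and so below a member of $\op J(w)$. Thus $g \leq w^t \ll w$. As $w$ ranges over $\up g$, the element $w^t$ takes only finitely many values. This gives (5) and the finiteness of $\op T(g)$.
\end{proof}

\section{Coding finite sets}

We show that eight incomparable primes suffice to encode all finite sets of primes that lie beside them.

\begin{lm}\label{coding}
Let $m_1, \dots, m_8$ be pairwise incomparable and prime under $s$. Let $\Pi$ be a set of elements that are prime under $s$ and incomparable with every $m_j$. Let $X_1, \dots, X_r$, with $r \geq 1$, be finite subsets of $\Pi$. Then there is $e \in L$ such that $\op M(e) = \{d_1, \dots, d_r\}$ and, for all $u \in \Pi$ and all $i$,
\[ u \leq d_i \iff u \text{ is below a member of } X_i. \]
\end{lm}

\begin{proof}
Let $\mbf A$ be the sublattice generated by $m_1+m_7, \dots, m_6+m_7$. It lies in the clear interval $[m_7,s]$, so it satisfies $(\mathrm W)$. By primeness, none of its six generators is below the join of the others. By \ref{six} and \ref{whitman}, $\mbf A$ contains an antichain $t_1, \dots, t_r$.

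Put $y_i = m_8 + \sum X_i$. By primeness, none of $m_1, \dots, m_7$ is below $y_i$. We claim that, for $t, t' \in A$,
\[ t \leq t' + y_i \implies t \leq t'. \]
We use induction on a term for $t$. For $t = m_j + m_7$ the claim follows from the primeness of $m_j$, and for joins it is immediate. Let $t$ be a meet. As $m_7 \leq t$, we have $t \nleq y_i$. So by $(\mathrm W_P)$ either $t \leq t'$, or a meetand of $t$ is below $t'+y_i$ and the induction hypothesis applies.

Now let $d_i = t_i + y_i$ and $e = d_1 \cdots d_r$. By the claim, the $d_i$ are pairwise incomparable. We have $e \geq m_7+m_8$, while $t_i \ngeq m_8$ and $y_i \ngeq m_7$. Hence $d_i$ is prime over $e$, by the dual of \ref{meets}. Every element prime over $e$ is above some $d_i$, and so $\op M(e) = \{d_1, \dots, d_r\}$. Finally, a member of $\Pi$ is prime under $s$ and is not below $m_1 + \dots + m_8$, which gives the stated equivalence.
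\end{proof}

\section{Rigidity}

\begin{notation}\label{setting}
In this section $\mbf L$ and $P$ are as in Theorem~\ref{ext_th}, and $\mbf K$ is an elementary extension of $\mbf L$ generated by a finite set $G$. The notions of Section~3 are taken in $\mbf K$, with respect to the same set $P$. A component $x$ of $e$ is \emph{blocked} if the closed interval between $x$ and $e$ contains a member of $G$.
\end{notation}

The lattice $\mbf K$ satisfies $(\mathrm W_P)$. It also satisfies items (2)--(5) of \ref{basic}, as these are expressed by first-order sentences with parameters in $P$. By \ref{subterm} and its dual,
\[ \text{if $x$ is a component of $e$ and is not blocked, then } |x|_G < |e|_G. \tag{$\dagger$} \]

\begin{definition}
A subset of $K$ is \emph{pseudofinite} if it is defined by $\varphi(x, \mbf a)$, where $\mbf a$ is a tuple from $K$ and $\varphi(x, \mbf b)$ has finitely many solutions in $\mbf L$ for every tuple $\mbf b$ from $L$.
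\end{definition}

By \ref{basic}(1), the sets $\op J(w)$, $\op V(g)$ and $\op T(g)$ are pseudofinite. So is any definable subset of a pseudofinite set. As $\mbf L \preccurlyeq \mbf K$, a nonempty pseudofinite set $X$ has minimal and maximal elements and a least upper bound $\sum X$. For the same reason, if $u$ is prime under $w$ and $u \leq \sum X \leq w$, then $u$ is below a member of $X$.

\begin{lm}\label{J_finite}
For every $w \in K$, the sets $\op J(w)$ and $\op M(w)$ are finite.
\end{lm}

\begin{proof}
By duality we may suppose, for a contradiction, that $\op J(w)$ is infinite. For each $g \in G$ that lies above some member of $\op J(w)$, choose one such member $u_g$. Remove the elements $u_g$ from $\op J(w)$ to get an infinite pseudofinite set $X$, and let $w' = \sum X$.

Let $u \in X$. Then $u$ is prime under $w'$, so it is below some $v \in \op J(w')$, and $v$ is in turn below a member of $X$. As $X$ is an antichain, $u = v \in \op J(w')$. No $u_g$ is below $w'$, since $u_g$ is prime under $w$ and below no member of $X$. Hence $G \cap [u,w'] = \varnothing$. By \ref{subterm}, every member of $X$ is the value of a subterm of one fixed term for $w'$ over $G$. This is impossible, as $X$ is infinite.
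\end{proof}

\begin{lm}\label{easy}
Let $u \in \op J(w)$.
\begin{enumerate}[(1)]
\item If $u < e \leq w$, then $w$ is prime over $e$.
\item If $u \leq w' \ll w$, then $u \in \op J(w')$.
\end{enumerate}
\end{lm}

\begin{proof}
By \ref{J_finite}, $w$ is the join of the finite set $(P \cap \dn w) \cup \op J(w)$. In (1) no member of this set is above $e$, because $[u,w]$ is clear and $\op J(w)$ is an antichain. So the dual of \ref{meets} applies. In (2), $u$ is prime under $w'$, so $u \leq v \leq v'$ for some $v \in \op J(w')$ and $v' \in \op J(w)$. Hence $u = v$.
\end{proof}

\begin{lm}\label{parallel}
Let $m_1, \dots, m_8 \in K$ be pairwise incomparable and prime under $s$. Let $\Pi$ be a pseudofinite set of elements that are prime under $s$ and incomparable with every $m_j$. Then $\Pi$ is finite.
\end{lm}

\begin{proof}
We may assume that $\Pi \neq \varnothing$. Consider the statement
\[ \exists e \ \forall u \in \Pi \ \exists d \in \op M(e) \ \forall u' \in \Pi \ (u' \leq d \leftrightarrow u' \leq u). \]
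In $\mbf L$ it holds for all parameters that satisfy the hypotheses, by \ref{coding} applied to the one-element subsets of $\Pi$. So it holds in $\mbf K$. Distinct elements $u$ require distinct elements $d$, and $\op M(e)$ is finite by \ref{J_finite}.
\end{proof}

The following lemma is the heart of the proof.

\begin{lm}\label{V_finite}
For every $g \in K$, the set $\op V(g)$ is finite.
\end{lm}

\begin{proof}
Suppose not. We will produce a configuration forbidden by \ref{parallel}.

\smallskip\noindent
\emph{Step 1: a sublattice in which descents never stop.}
Choose distinct $u_n \in \op V(g)$, for $n < \omega$. By \ref{basic}(5) and \ref{easy}(2), there are $w_n \in \op T(g)$ with $u_n \in \op J(w_n)$. By \ref{J_finite} we may pass to a subsequence in which the $w_n$ are distinct. Fix a nonprincipal ultrafilter on $\omega$, to which ``almost all'' will refer, and let
\[ Z = \{ e \in K : u_n \leq e \leq w_n \text{ for almost all } n \}. \]
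This is a convex sublattice that contains $g$ and is disjoint from $P$. Using \ref{easy}(1), we have:
\begin{enumerate}[(a)]
\item the $u_n$ are distinct and lie in a pseudofinite set, and so do the $w_n$;
\item if $e \in Z$, then for almost all $n$ the element $u_n$ is prime under $e$ and the element $w_n$ is prime over $e$.
\end{enumerate}
These properties are self-dual, and they are all that we use about the two sequences from now on.

Every $e \in Z$ has a component in $Z$. Indeed, by \ref{basic}(3) and duality we may assume that $e \notin \op J(e)$. Almost every $u_n$ is below a member of the finite set $\op J(e)$, so one member is above almost all $u_n$. This member lies in $Z$.

\smallskip\noindent
\emph{Step 2: a chain of joins.}
Starting from $x_0 = g$, we define $e_k, x_k \in Z$ for $k \geq 1$. Among the elements of $Z$ that lie on a descent starting at $x_{k-1}$, choose $e_k$ with $|e_k|_G$ least. Let $x_k$ be a component of $e_k$ in $Z$. By $(\dagger)$, every component of $e_k$ that lies in $Z$ is blocked. By \ref{basic}(4), the $x_k$ are distinct.

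By duality we may assume that $x_k \in \op J(e_k)$ for infinitely many $k$. We keep only these $k$, and we may also assume that $G \cap \dn e_k$ does not depend on $k$. Let $h$ be the join of this nonempty set. Since $x_k < e_k$, we have $e_k \notin \op J(e_k)$. So every member of $\op J(e_k) \cap Z$ is blocked, and hence is below $h$. In particular $x_k \leq h \leq e_k$, and $h \in Z$.

Call $c \in K$ \emph{low} if it is below a member of $Z$ but is not in $Z$. In that case $u_n \nleq c$ for almost all $n$. By (b), the low elements are closed under joins, and clearly they are closed downward. Every member of $\op J(e_k)$ is low or below $h$.

Choose $f_k \in \op T(h)$ with $f_k \ll e_k$. Then $f_k \in Z$, and every member of $(P \cap \dn f_k) \cup \op J(f_k)$ is low or below $h$. By \ref{easy}(2), $x_k \in \op J(f_k)$. As the $x_k$ are distinct and each $\op J(f_k)$ is finite, we may assume that the $f_k$ are distinct and that $x_k < h < f_k$. Then $f_k$ is the join of $h$ and a low element, and $f_k$ is prime over $h$ by \ref{easy}(1).

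The $f_k$ include no infinite antichain. Otherwise, eight members of such an antichain, together with the members of $\op T(h)$ that are prime over $h$ and incomparable with those eight, would contradict the dual of \ref{parallel}. By Ramsey's theorem, the $f_k$ include an infinite chain. After renumbering, and replacing the low elements by their successive joins, we get
\[ h < f_0 < f_1 < \dots < f_8 \in Z, \qquad f_j = h + c_j, \qquad c_0 \leq c_1 \leq \dots \leq c_8, \]
with $c_8$ low. Note that $c_0 \nleq h$, and that $c_i \nleq f_j$ for $i > j$.

\smallskip\noindent
\emph{Step 3: eight incomparable primes.}
Take a pseudofinite set containing all the $u_n$. Let $\Pi_1$ consist of its members $u$ such that $u \leq h$, $u$ is prime under $f_8$, and $u \nleq c_8$. The set $\Pi_1$ is pseudofinite. It contains almost all $u_n$, so it is infinite.

Successively choose $v_8, v_7, \dots, v_1$, with $v_a$ maximal in $\Pi_1 \setminus \{v_{a+1}, \dots, v_8\}$. Then choose $u^*$ minimal in $\Pi_1 \setminus \{v_1, \dots, v_8\}$. For $0 \leq a \leq 8$, let
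\[ y_a = \sum \big( \Pi_1 \setminus \{v_{a+1}, \dots, v_8\} \big). \]
Thus $u^* \leq y_0 \leq \dots \leq y_8 \leq h$. If $b > a$, then $v_b \nleq y_a + c_8$, by the maximality of $v_b$ and its primeness under $f_8$. Hence
\[ y_b \nleq y_a + c_8 \qquad (0 \leq a < b \leq 8). \tag{$\ddagger$} \]
Now define
\[ z = u^* + c_8, \qquad m_a = z\,(y_a + c_{8-a}) \quad (1 \leq a \leq 8), \qquad s = y_0 + m_1 + \dots + m_8. \]
All these elements lie in the clear interval $[u^*, f_8]$, and $m_a \geq u^* + c_{8-a}$. In particular $m_a \nleq h$ and $m_a \nleq c_8$.

We have $s \leq f_7$, so $z \nleq s$. We also have $s \leq y_0 + c_8$, so $y_a + c_{8-a} \nleq s$ for $a \geq 1$, by $(\ddagger)$. By \ref{meets}, each $m_a$ is prime under $s$.

Let $1 \leq a < b \leq 8$. Then $m_a \nleq m_b$, because $c_{8-a} \leq m_a$ and $m_b \leq f_{8-b}$. Suppose that $m_b \leq m_a$. Then $z\,(y_b + c_{8-b}) \leq y_a + c_{8-a}$, and $(\mathrm W_P)$ leaves four possibilities:
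\begin{enumerate}[(i)]
\item $z \leq y_a + c_{8-a}$, which fails because $z \nleq f_7$;
\item $y_b + c_{8-b} \leq y_a + c_{8-a}$, which fails by $(\ddagger)$;
\item $m_b \leq y_a$, which fails because $m_b \nleq h$;
\item $m_b \leq c_{8-a}$, which fails because $m_b \nleq c_8$.
\end{enumerate}
So the $m_a$ are pairwise incomparable.

Finally, let $\Pi = \Pi_1 \setminus \{u^*, v_1, \dots, v_8\}$, an infinite pseudofinite set, and let $u \in \Pi$. Since $u \leq y_0 \leq s \leq f_8$, the element $u$ is prime under $s$. It is below neither $u^*$ nor $c_8$, so $u \nleq z$, and hence $u \nleq m_a$. Also $m_a \nleq u$, as $u \leq h$. This contradicts \ref{parallel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext_th}]
In the context of \ref{setting}, suppose that $K \neq L$. By \ref{basic}(2)--(3) and \ref{J_finite}, each $e \in K \setminus L$ is a finite join or meet of members of $P$ and components of $e$. One of these components is not in $L$. So there is an infinite descent $e_0, e_1, \dots$, and its elements are distinct by \ref{basic}(4).

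If the component $e_{i+1}$ of $e_i$ is blocked, then it belongs to $\op V(g)$, or to the dual set, for some $g \in G$. By \ref{V_finite} and its dual, this happens for only finitely many $i$. By $(\dagger)$, the numbers $|e_i|_G$ decrease strictly from some point on, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_th}(1)]
Let $\mbf K \equiv \mbf L$ be finitely generated, and choose $P$ as in \ref{dean}. By \ref{isolated} we may regard $\mbf K$ as an elementary extension of $\mbf L$. Then $\mbf K = \mbf L$ by Theorem~\ref{ext_th}.
\end{proof}

\begin{remark}
The same proof shows that a finitely generated lattice is first-order rigid if it satisfies $(\mathrm W)$ and is generated by doubly irreducible elements. Such elements belong to every generating set. They therefore form a finite definable set, and the second paragraph of the proof of \ref{isolated} applies.
\end{remark}

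\section{Undecidability}

\begin{proof}[Proof of Theorem~\ref{main_th}(2)]
Choose $P$ as in \ref{dean}. By \ref{whitman}, $\mbf L$ contains $\mbf F_\omega$. Some six of its free generators, say $a_1, a_2, a_3, b_1, b_2, b_3$, lie in one class of $\theta_P$. This class is a convex sublattice, and it is disjoint from $P$ because it has more than one element. So all intervals within it are clear.

Let $t_1, t_2, \dots$ be an infinite antichain in the sublattice generated by $a_1, a_2, a_3$. Put $a = a_1+a_2+a_3$ and $s = b_1a + b_2a + b_3a$. By freeness, $b_k \nleq s$ and $t_i \nleq s$, so each $b_kt_i$ is prime under $s$ by \ref{meets}. Again by freeness, $b_kt_i \nleq b_l$ for $l \neq k$. Also $b_kt_i \nleq b_kt_j$ for $i \neq j$, as one sees by substituting $a$ for $b_k$.

For $k = 1, 2$, let $\Pi_k$ be the set of elements that are prime under $s$, below $b_k$, and not below $b_l$ for any $l \neq k$. These two sets are infinite and definable with parameters. Every member of $\Pi_1$ is incomparable with every member of $\Pi_2$. Every member of $\Pi = \Pi_1 \cup \Pi_2$ is incomparable with each of the elements $m_j = b_3t_j$, $1 \leq j \leq 8$.

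For $e \in L$, define
\[ R(e) = \{ (u,v) \in \Pi_1 \times \Pi_2 : \Pi \cap \dn d = \Pi \cap (\dn u \cup \dn v) \text{ for some } d \in \op M(e) \}. \]
Each $d$ contributes at most one pair, so $R(e)$ is finite by \ref{basic}(1). By \ref{coding}, every finite subset of $\Pi_1 \times \Pi_2$ has the form $R(e)$. Thus in $\mbf L$ we can quantify over finite relations between $\Pi_1$ and $\Pi_2$, and over finite subsets of either set.

Two finite subsets of $\Pi_1$ have the same size if and only if both are in bijection with one subset of $\Pi_2$. So $\mathbb N$ is interpreted as the set of finite subsets of $\Pi_1$ modulo equality of size. Addition is given by disjoint unions. For nonempty $A$ and $B$, we have $|C| = |A| \cdot |B|$ if and only if $C$ maps onto a subset of $\Pi_2$ of size $|A|$, with all fibres of size $|B|$. This interprets $(\mathbb N, +, \cdot)$.

The parameters used are values of terms over $P$. By \ref{isolated}, we can replace the tuple enumerating $P$ by variables that range over the solutions of an isolating formula. This gives a many-one reduction of $\op{Th}((\mathbb N, +, \cdot))$ to $\op{Th}(\mbf L)$. The reverse reduction exists because $\mbf L$ has a solvable word problem.
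\end{proof}

\begin{remark}
A finitely presented lattice contains $\mbf F_3$ if and only if it has infinite breadth. Indeed, $\mbf F_\omega$ has infinite breadth. Conversely, a large enough irredundant join has six joinands in one class of $\theta_P$. This class satisfies $(\mathrm W)$, so \ref{six} applies.
\end{remark}

\section{Two examples}

We first show that Theorem~\ref{main_th}(1) does not extend to all finitely generated lattices.

\begin{example}\label{ex_nets}
Let $\Gamma$ be an infinite group. We form the lattice $\mbf N(\Gamma)$ of its $3$-net. Besides $0$ and $1$, it has as atoms the points of $\Gamma \times \Gamma$ and three points $\infty_1, \infty_2, \infty_3$. Its coatoms are the lines
\[ \{(x,y) : x = \gamma\} \cup \{\infty_1\}, \quad \{(x,y) : y = \gamma\} \cup \{\infty_2\}, \quad \{(x,y) : xy = \gamma\} \cup \{\infty_3\}, \]
for $\gamma \in \Gamma$. The order is given by incidence.

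Consider a sublattice that contains $(1,1)$ and the three points $\infty_i$. If it contains $(\gamma,1)$, then it contains all three lines indexed by $\gamma$. It follows that the set of such $\gamma$ is a subgroup. Hence $\mbf N(\Gamma)$ is finitely generated whenever $\Gamma$ is. Also, $\mbf N(\Gamma)$ is uniformly interpretable in $\Gamma$, so $\Gamma \equiv \Delta$ implies $\mbf N(\Gamma) \equiv \mbf N(\Delta)$.

The $\infty_i$ are the only atoms with more than three covers, so $\mbf N(\Gamma)$ determines the net. The net determines $\Gamma$ up to isotopy, and isotopic groups are isomorphic \cite{Albert}. By \cite{KM, Sela}, the free groups of ranks $2$ and $3$ therefore give two finitely generated lattices that are elementarily equivalent but not isomorphic.
\end{example}

The second example shows that Theorem~\ref{main_th}(2) cannot be improved to a bi-interpretation.

\begin{example}\label{ex_sum}
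The presentation $\langle x_1, x_2, x_3, y_1, y_2, y_3 \mid x_1+x_2+x_3 \leq y_1y_2y_3 \rangle$ defines the linear sum of two copies $\mbf A$, $\mbf B$ of $\mbf F_3$. By the Feferman--Vaught theorem \cite{FV}, every subset of $A \times B$ definable with parameters is a finite union of rectangles. So there is no definable bijection between $A$ and $B$. In a structure bi-interpretable with $(\mathbb N, +, \cdot)$, any two infinite definable sets are in definable bijection. Hence this lattice is first-order rigid and interprets arithmetic, but it is not bi-interpretable with arithmetic.
\end{example}

\end{document}
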